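\documentclass{article}
\usepackage{amsmath,amssymb,theorem}

\title{Sets of convergence and limits of sequences of characters
of compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gd}{\widehat{G}}
\newcommand{\Ld}{\widehat{L}}
\newcommand{\ee}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a subgroup of a metrizable compact abelian group $G$ and let
$f:H\to\T=\R/\Z$ be a homomorphism. We ask when some sequence of characters
of $G$ converges to $f$ on $H$ and diverges everywhere else. If $H$ is an
$F_\sigma$ set, or merely a $G_{\delta\sigma}$ set, this happens exactly when
$f$ is Borel and $H$ is the sum of a closed subgroup, a continuous homomorphic
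image of some $\R^d$ and a countable subgroup. The convergence can then be made
exponentially fast, which is best possible. All other sets of convergence are
$F_{\sigma\delta}$-complete, and they occur exactly when $G$ has infinite
exponent. In every such $G$ we find a characterized subgroup with a Borel
character that is not a limit of characters of $G$, and we show that no Borel
criterion recognizes the sets of convergence. The construction also gives a
non-reflexive characterized group, which answers a question of Gabriyelyan.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $(\chi_n)$ be a sequence of characters of a metrizable compact abelian
group $G$. The points at which it converges form a subgroup $H$, and the limit
is a homomorphism $f:H\to\T$. We call $H$ a \emph{set of convergence} and
$(H,f)$ a \emph{convergence pair}. A subgroup of the form
$\{\alpha:\chi_n(\alpha)\to0\}$ is called \emph{characterized}. Inserting zeros
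into the sequence shows that characterized subgroups are sets of convergence.

Bir\'o, Deshouillers and S\'os \cite{BDS} proved that countable subgroups of
$\T$ are characterized. Dikranjan and Kunen \cite{DK} and Beiglb\"ock,
Steineder and Winkler \cite{BSW} extended this to all $G$. The main theorem of
\cite{BSW} (Theorem 5.1 there) says more: $(H,f)$ is a convergence pair for
every countable $H$ and every homomorphism $f:H\to\T$.

Later work has concentrated on $f=0$. Dikranjan and Gabriyelyan \cite{DG}
showed that countable extensions of closed subgroups are characterized, and
that there are no other characterized subgroups if $G$ has finite exponent.
Negro \cite{Ne} showed that every injective continuous homomorphic image of a
second countable locally compact abelian group is characterized. All these
subgroups are $F_\sigma$ sets, but some $F_\sigma$ subgroups are not
characterized \cite{B2,Ga}. Dikranjan and Impieri \cite[Section 2.1]{DI} asked
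which ones are. For the circle this was recently settled by Leonetti \cite{Le}:
a proper characterized subgroup of $\T$ is countable or
$F_{\sigma\delta}$-complete.

The speed of convergence has been studied as well. Extending a result of Bir\'o
and S\'os \cite{BS}, Beiglb\"ock \cite{Be} characterized each countable
$H\le\T$ by integers $k_n$ with $\sum_n\|k_n\alpha\|^r<\infty$ for all
$\alpha\in H$ and $r>0$. Bir\'o \cite{B1} obtained refined summability results
for finitely generated free subgroups of general $G$.

\subsection{Content of the paper}

Let us say that $H\le G$ is of \emph{locally compact type} if
\[
 H=K+\varphi(\R^d)+D,
\]
where $K\le G$ is closed, $\varphi:\R^d\to G$ is a continuous homomorphism,
$d\ge0$, and $D\le G$ is countable.

Section \ref{Sfast} treats such groups. By Theorem \ref{fast} every Borel
homomorphism on $H$ is the limit of a sequence which converges exponentially
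fast on $H$ and oscillates by at least $1/3$ off $H$. This contains the
existence theorems of \cite{BSW,DG,DK,Ne} just quoted, and its proof does not
use them.

Section \ref{Smain} contains our main result, Theorem \ref{main}, which adds
the converse. There are no other convergence pairs in which $H$ is a
$G_{\delta\sigma}$ set. Nor is there any other subgroup, of whatever
complexity, all of whose countable extensions are sets of convergence. In
particular an $F_\sigma$ subgroup is characterized if and only if it is of
locally compact type. This answers the question from \cite{DI} for every $G$.
Theorem \ref{rate} shows that the exponential rate cannot be improved.

One would like to describe all convergence pairs, with no assumption on $H$.
Theorem \ref{main} does so if $G$ has finite exponent. For the other groups we
do not give such a description, and Section \ref{Swind} proves that two
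features of Theorem \ref{main} are lost in each of them. A Borel character of a
characterized subgroup need not be a limit, and being a set of convergence is
not a Borel condition (Theorem \ref{wind}). Finally, Theorem \ref{refl} answers
Question 5 of \cite{Ga}, which asks for a characterized subgroup that is not
reflexive in its Polish group topology.

\subsection{Conventions and notation}

Throughout, $G$ is a metrizable compact abelian group and $\Gd$ is its countable
dual. Metrizability is no real restriction, since any sequence of characters of
a compact abelian group factors through a metrizable quotient. We write
$|\alpha|$ for the distance from $\alpha$ to $0$ in a fixed invariant metric.
For $x\in\T$ let $\rho(x)\in(-1/2,1/2]$ represent $x$, and put
$\|x\|=|\rho(x)|$. Real numbers are read modulo $1$ where an element of $\T$ is
expected. We put $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and
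$b\cdot t=\sum_kb_kt_k$.

The group of null sequences in $\T$, with the supremum metric, is denoted by
$c_0$. For a sequence $u=(u_n)$ in $\Gd$ let
\[
 s_u(G)=\{\alpha:u_n(\alpha)\to0\},\qquad
 p_u(\alpha)=\sup_n\|u_n(\alpha)\|,
\]
and $N_u(\alpha)=\max(|\alpha|,p_u(\alpha))$. With the metric
$N_u(\alpha-\beta)$ the group $s_u(G)$ is a closed subgroup of $G\times c_0$,
hence a Polish group \cite{B2,Ga}.

Every locally compact abelian group has the form $\R^d\times L_0$, where $L_0$
has a compact open subgroup \cite[24.30]{HR}. Thus $H$ is of locally compact
type if and only if $H=\iota(L)$ for a second countable locally compact abelian
group $L$ and a continuous homomorphism $\iota:L\to G$. Factoring out the
kernel, we always take $\iota$ to be injective.

By the Cauchy criterion every set of convergence is $F_{\sigma\delta}$. From
\cite{Ke} we use three facts.
\begin{itemize}
\item Borel homomorphisms between Polish groups are continuous (9.10).
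\item The set $\{h\in\N^\N:h_k\to\infty\}$ is $F_{\sigma\delta}$-complete, and
so is not $G_{\delta\sigma}$ (Section 23.A).
\item The trees on $\{0,1\}$ having a branch with infinitely many ones form a
complete analytic set, so its complement is not analytic (Section 27.A).
\end{itemize}

\section{Fast characterizing sequences}\label{Sfast}

\begin{theorem}\label{fast}
Let $H\le G$ be of locally compact type and let $f:H\to\T$ be a Borel
homomorphism. There is a sequence $(\chi_n)$ in $\Gd$ such that
\begin{align}
 \limsup_{n\to\infty}\|\chi_n(\alpha)-f(\alpha)\|^{1/n}&<1
   &&\text{for all }\alpha\in H,\label{exp}\\
 \limsup_{n\to\infty}\|\chi_{n+1}(\beta)-\chi_n(\beta)\|&\ge1/3
   &&\text{for all }\beta\in G\setminus H.\label{gap}
\end{align}
\end{theorem}

Two lemmas are needed; their proofs close the section. The first is an
approximate doubling version of \cite[Lemma 3.2]{BSW}. The second provides
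binary expansions in the dual of a locally compact group.

\begin{lemma}\label{double}
Let $x,y\in\T$ and $\sigma<1/3$. If $\|x\|,\|y\|\le\sigma$ and
$\|2x-y\|<1-3\sigma$, then $2\|x\|\le\|y\|+\|2x-y\|$.
\end{lemma}

\begin{lemma}\label{frame}
Let $L$ be a second countable locally compact abelian group. There are a set
$I\subseteq\N\times\N_0$ and characters $\xi_{j,k}\in\Ld$, $(j,k)\in I$, with
the following properties, where $I^+=\{(j,k)\in I:k\ge j\}$.
\begin{enumerate}
\item If $k\ge0$ and $(j,k+1)\in I$, then $(j,k)\in I$ and
$2\xi_{j,k+1}=\xi_{j,k}$.
\item For each $\alpha\in L$ there is $C$ such that
$\|\xi_{j,k}(\alpha)\|\le C2^{-k}$ always, and $\xi_{j,k}(\alpha)=0$ for $j>C$.
\item For each finite $F\subseteq I$, the closure of the set of finite sums
$\sum_{a\in I^+\setminus F}\ee_a\xi_a$ with $\ee_a\in\{0,\pm1\}$ is a
neighborhood of $0$ in $\Ld$.
\end{enumerate}
\end{lemma}

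\noindent{\it Proof of Theorem \ref{fast}:}
Write $H=\iota(L)$ and put $\gamma^*=\gamma\circ\iota$ for $\gamma\in\Gd$. As
$\iota$ is injective, the characters $\gamma^*$ are dense in $\Ld$. Choose
compact sets $C_m$ increasing to $L$ and put
\[
 V_m=\{\xi\in\Ld:\|\xi(\alpha)\|<4^{-m^2}\text{ for all }\alpha\in C_m\}.
\]
These are neighborhoods of $0$. Take $(\xi_a)_{a\in I}$ from Lemma \ref{frame}
and finite sets $F_n$ increasing to $I$. Let $U_n$ be the neighborhood which
part 3 of the lemma assigns to $F_n$. Put $\nu(j,k)=2^j(2k+1)$, and fix an
injection $\mu$ from the disjoint union of $I\times\N_0$, $I$ and
$\Gd\times\N$ into $\N$.

For $a\in I$ choose $\gamma_{a,i}\in\Gd$, $i\ge0$, with
$\gamma_{a,i}^*\to\xi_a$ and $\gamma_{a,0}^*-\xi_a\in V_{\nu(a)}$, in such a way
that the characters
\begin{align*}
 \tau_{\mu(a,i)}&=\gamma_{a,i+1}-\gamma_{a,i},\\
 \tau_{\mu(j,k)}&=2\gamma_{(j,k+1),0}-\gamma_{(j,k),0}
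     \qquad\text{for }(j,k+1)\in I
\end{align*}
satisfy $\tau_m^*\in V_m$. This is possible because each condition holds once
the $\gamma_{a,i}^*$ involved are close enough to the corresponding $\xi_a$, and
each $\gamma_{a,i}$ occurs in finitely many conditions. Next, for each pair
$(\gamma,n)$ with $\gamma^*\in U_n$, choose finitely many nonzero coefficients
$\ee_a=\pm1$ and a large $i$ such that
\begin{equation}\label{rem}
 \tau_{\mu(\gamma,n)}=\gamma-\sum_{a\in I^+\setminus F_n}\ee_a\gamma_{a,i}
\end{equation}
also satisfies $\tau_m^*\in V_m$. Let all remaining $\tau_m$ be $0$.

Put $u'_{\nu(a)}=\gamma_{a,0}$, and $u'_n=0$ for all other $n$. Let $u''$ be the
concatenation of the blocks $\tau_m,2\tau_m,4\tau_m,\ldots,2^m\tau_m$,
$m\in\N$. Let $u$ take its terms alternately from $u'$ and $u''$.

The sequence $u$ tends to $0$ exponentially at each point $\iota(\alpha)$.
Indeed, for large $n=\nu(j,k)$ the value of $u'_n$ there is within $4^{-n^2}$ of
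$\xi_{j,k}(\alpha)$. The latter vanishes unless $j\le C$, and then it has norm
at most $C2^{-k}$, where $2k+1\ge2^{-C}n$. The $m$-th block of $u''$ ends by
position $2m^2$, and for large $m$ its values have norm at most $2^{-m^2}$.

Conversely, suppose that $\limsup_n\|u_n(\beta)\|<\sigma<1/3$. We show that
$\beta\in H$. Lemma \ref{double} gives $\|\tau_m(\beta)\|\le2^{-m}$ for large
$m$, so
\begin{equation}\label{summ}
 \sum_m\|\tau_m(\beta)\|<\infty.
\end{equation}
Put $b_{j,k}=\|\gamma_{(j,k),0}(\beta)\|$. By Lemma \ref{double} again,
$2b_{j,k+1}\le b_{j,k}+e_{j,k}$ with $e_{j,k}=\|\tau_{\mu(j,k)}(\beta)\|$, apart
from finitely many pairs, for which we take $e_{j,k}=1$. Hence
$b_{j,k}\le2^{-k}+\sum_{i<k}2^{i-k}e_{j,i}$, and
\[
 \sum_{a\in I^+}b_a\le\sum_j2^{1-j}+\sum_{a\in I}e_a<\infty.
\]
Together with (\ref{summ}) this shows that the numbers
\[
 B_a=\sup_i\|\gamma_{a,i}(\beta)\|\le b_a+\sum_i\|\tau_{\mu(a,i)}(\beta)\|
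\]
are summable over $I^+$. If $\gamma^*\in U_n$, then (\ref{rem}) yields
\[
 \|\gamma(\beta)\|\le\sum_{a\in I^+\setminus F_n}B_a
   +\|\tau_{\mu(\gamma,n)}(\beta)\|.
\]
Since $\mu$ is injective, the right side tends to $0$ as $n\to\infty$, uniformly
in $\gamma$. Thus $\gamma^*\mapsto\gamma(\beta)$ is a well defined continuous
character of a dense subgroup of $\Ld$. It extends to $\Ld$, so by Pontryagin
duality it is the evaluation at some $\alpha\in L$. Therefore
$\beta=\iota(\alpha)$.

It remains to bring in $f$, which we do by the interlacing device of
\cite{BSW}. The homomorphism $f\circ\iota$ is Borel, hence belongs to $\Ld$.
Choose $\psi_n\in\Gd$ with $\psi_n^*-f\circ\iota\in V_n$. Then
$\chi_{2n-1}=\psi_n$ and $\chi_{2n}=\psi_n+u_n$ satisfy (\ref{exp}) and
(\ref{gap}). $\Box$

\paragraph{Proofs of Lemmas \ref{double} and \ref{frame}.}\mbox{}

\medskip\noindent{\it Proof of Lemma \ref{double}:}
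The number $r=2\rho(x)-\rho(y)$ has distance at least $1-3\sigma$ from every
nonzero integer. Hence $|r|=\|2x-y\|$, and the claim follows. $\Box$

\medskip\noindent{\it Proof of Lemma \ref{frame}:}
The annihilator of a compact subgroup of $L$ is open in $\Ld$ and is the dual of
the quotient. So we may assume that $L=\R^d\times D$ with $D$ countable and
discrete. List the unit vectors of $\R^d$ and a maximal independent family of
elements of infinite order in $D$ as $\alpha_1,\alpha_2,\ldots$. Let
$\lambda_j:L\to\R$ be induced by the corresponding coordinates on
$\R^d\times(D\otimes\Q)$. If the list is finite, let the remaining $\lambda_j$
be $0$.

The annihilator $\Delta$ of $\R^d$ and all $\alpha_j$ is the dual of a countable
torsion group. Write that group as an increasing union of finite subgroups,
beginning with $\{0\}$, and let
$\Delta=\Delta_0\supseteq\Delta_1\supseteq\ldots$ be their annihilators. For
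$n=0,1,\ldots$ in turn, list representatives of the finitely many cosets of
$\Delta_{n+1}$ in $\Delta_n$. This gives a sequence $(\delta_j)$. Each element
of $\Delta_n$ is a convergent sum with one representative from each of the
levels $n,n+1,\ldots$. Put
\[
 \xi_{j,k}=\begin{cases}
 2^{j-k}\lambda_{(j+1)/2}\bmod1&\text{for $j$ odd, $k\ge0$},\\
 2^{j-k}\delta_{j/2}&\text{for $j$ even, $0\le k\le j$}.
 \end{cases}
\]
Part 1 is clear. Part 2 holds because each $\alpha$ is annihilated by all but
finitely many $\lambda_j$ and $\delta_j$.

The family indexed by $I^+$ consists of the $2^{-k}\lambda_j$, $k\ge0$, and the
$\delta_j$. Every $\xi$ near $0$ can be written as
$\xi=\sum_jt_j\lambda_j+\delta$ with $t_j=\rho(\xi(\alpha_j))$ and
$\delta\in\Delta$. At each point of $L$ the sum is finite, so $\delta$ and each
$t_j$ tend to $0$ with $\xi$. Given $n$, all $\xi$ in some neighborhood of $0$
therefore have $\delta\in\Delta_n$ and $|t_j|<2^{-n}$ for $j\le n$. Expand
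$\delta$ as above and each $|t_j|$ in base $2$. If $n$ is large, no index from
$F$ is used. This proves part 3. $\Box$

\section{Describing sets of convergence}\label{Smain}

\begin{theorem}\label{main}
For a subgroup $H\le G$ and a homomorphism $f:H\to\T$ the following are
equivalent.
\begin{itemize}
\item[(i)] $H$ is of locally compact type and $f$ is Borel.
\item[(ii)] Some sequence in $\Gd$ satisfies (\ref{exp}) and (\ref{gap}).
\item[(iii)] $(H,f)$ is a convergence pair and $H$ is a $G_{\delta\sigma}$ set.
\item[(iv)] $(H,f)$ is a convergence pair and $H+\Z\alpha+\Z\beta$ is a set of
convergence for all $\alpha,\beta\in G$.
\end{itemize}
Every set of convergence which is not of locally compact type is
$F_{\sigma\delta}$-complete.
\end{theorem}

{\bf Remark.} Proper subgroups of $\T$ of locally compact type are countable.
So for characterized subgroups of $\T$ the last assertion is Leonetti's theorem
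\cite{Le}. Condition (iv) adds that every uncountable proper characterized
subgroup of $\T$ ceases to be characterized when two suitable elements are
adjoined.

\medskip
We again postpone the proofs of two lemmas. The first is standard. The second
adapts the gliding hump construction used for subspaces of the Banach space of
null sequences, with integer multiples of very small elements in place of
scalar multiples.

\begin{lemma}\label{elem}
\begin{enumerate}
\item Let $x_k\in\T$, $M_k\in\N_0$ and $\ee\le1/4$. If
$\|\sum_kc_kx_k\|\le\ee$ for all finitely supported integer sequences with
$|c_k|\le M_k$, then $\sum_kM_k\|x_k\|\le\ee$.
\item If continuous characters $v_i$ of a Polish abelian group tend to $0$
pointwise, then $\sup_i\|v_i(\cdot)\|\le1/4$ on some neighborhood of $0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{hump}
Suppose that the Polish group $s_u(G)$ is not locally compact. There are
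integers $1=n_1<q_1<n_2<q_2<\ldots$, numbers $a_n\in[-1,1]$ with $a_{n_k}\to0$
and $a_{q_k}=1$, and a map $\Sigma$ from the bounded real sequences to $G$, such
that:
\begin{enumerate}
\item $\Sigma(0)=0$, and $|\Sigma(t)-\Sigma(t')|\le2^{-J}$ if
$t,t'\in[0,1]^\N$ agree in the first $J$ coordinates.
\item If $k(n)$ is defined by $n_{k(n)}\le n<n_{k(n)+1}$, then
$u_n(\Sigma(t))-a_nt_{k(n)}\to0$ in $\T$. For each $B$ this holds uniformly in
$t\in[-B,B]^\N$.
\item If $v_i\in\Gd$ tend to $0$ on $s_u(G)$, there is a bounded sequence
$(b_i)$ in the real space $\ell^1$, tending to $0$ in each coordinate, such that
$v_i(\Sigma(t))-b_i\cdot t\to0$ in $\T$ for every $t$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof of Theorem \ref{main}:}
Theorem \ref{fast} gives (i)$\Rightarrow$(ii). It also gives
(i)$\Rightarrow$(iv), since $H+\Z\alpha+\Z\beta$ is again of locally compact
type. Under (ii), $H$ consists of the $\beta$ with
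$\|\chi_{n+1}(\beta)-\chi_n(\beta)\|\le1/4$ for all large $n$. This is an
$F_\sigma$ set, so (iii) holds.

Now let $(H,f)$ be the convergence pair of a sequence $(\chi_n)$. Then $f$ is
Borel. The characters $u_n(\alpha,x)=\chi_n(\alpha)-x$ of $G\times\T$
characterize the graph $P$ of $f$. If the Polish group $P$ is locally compact,
its projection $H$ is of locally compact type and (i) holds. Suppose that it is
not. It suffices to show that $H$ is $F_{\sigma\delta}$-complete and that (iv)
fails.

Apply Lemma \ref{hump} in $G\times\T$ and let $\alpha(t)\in G$ be the first
component of $\Sigma(t)$. Since $u_{n_k}(\Sigma(t))\to0$, we have
$\alpha(t)\in H$ if and only if $u_n(\Sigma(t))\to0$. For $t\in[0,1/2]^\N$ this
means $t_k\to0$. Hence
\[
 h\mapsto\alpha\big((1/(2h_k))_k\big)
\]
is a continuous map $\N^\N\to G$ under which the preimage of $H$ is
$\{h:h_k\to\infty\}$. So $H$ is $F_{\sigma\delta}$-complete.

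For $s\in\R$ put $\alpha_s=\alpha(s,s,\ldots)$. Comparing the indices $n_k$ and
$q_k$ shows that the $\alpha_s$ with $0\le s<1$ lie in distinct cosets of $H$.
So they cannot all belong to $H'=H+\Z\alpha_1+\Z\alpha_{\sqrt2}$. We show that
any sequence $(\psi_n)$ in $\Gd$ which converges on $H'$ converges at every
$\alpha_s$. Let $v_i=\psi_{r_i}-\psi_{r'_i}$, where $r_i,r'_i\to\infty$. Viewed
as characters of $G\times\T$, the $v_i$ tend to $0$ on $P$. By part 3 of the
lemma there is a bounded real sequence $(y_i)$ with $v_i(\alpha_s)-sy_i\to0$ in
$\T$ for every $s$. Taking $s=1$ and $s=\sqrt2$, we see that each cluster point
$y$ of $(y_i)$ satisfies $y\in\Z$ and $\sqrt2y\in\Z$. Thus $y_i\to0$, and
$v_i(\alpha_s)\to0$ for all $s$. This is the Cauchy criterion, so $H'$ is not a
set of convergence. $\Box$

\medskip
The constant in (\ref{gap}) cannot be raised, as any $\beta\notin H$ with
$3\beta\in H$ shows. The rate in (\ref{exp}) is optimal too.

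\begin{theorem}\label{rate}
Let $(H,f)$ be the convergence pair of $(\chi_n)$, with $H$ of locally compact
type. If $\alpha\in H$ and $\|\chi_n(\alpha)-f(\alpha)\|^{1/n}\to0$, then
$\alpha$ lies in a compact subgroup of $H$. In particular, if $H$ is countable,
then $\alpha$ has finite order.
\end{theorem}

\noindent{\it Proof:} Let $u$ and $P$ be as in the previous proof. As $H$ is
$F_\sigma$, that proof shows that $P$ is locally compact. Put
$z=(\alpha,f(\alpha))$, fix $R\in\N$ and cover $G\times\T$ by $M$ sets of
diameter at most $1/R$. For each $J$ the pigeonhole principle gives an integer
$1\le m\le MR^J$ with $|mz|\le1/R$ and $\|u_n(mz)\|\le1/R$ for $n\le J$. If $J$
is large, then for all $n>J$ also
\[
 \|u_n(mz)\|\le MR^J(2R)^{-n}\le1/R.
\]
So $N_u(mz)\le1/R$. Since $R$ was arbitrary, $\Z z$ is not an infinite discrete
subgroup of $P$. A cyclic subgroup of a locally compact group is either infinite
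and discrete or relatively compact \cite[9.1]{HR}. Projecting the closure of
$\Z z$ to $G$ finishes the proof. $\Box$

\paragraph{Proofs of Lemmas \ref{elem} and \ref{hump}.}\mbox{}

\medskip\noindent{\it Proof of Lemma \ref{elem}:}
1. Add the real numbers $\|x_k\|$ one at a time, each $M_k$ times. Every summand
is at most $\ee$, and every partial sum is within $\ee$ of an integer. A first
partial sum exceeding $\ee$ would lie in $(\ee,2\ee]$, which is impossible.

2. By Baire's theorem one of the closed sets
$\{\alpha:\sup_{i\ge n}\|v_i(\alpha)\|\le1/8\}$ has an interior point. Take its
difference set, and shrink it to deal with $i<n$. $\Box$

\medskip\noindent{\it Proof of Lemma \ref{hump}:}
Let $\eta>0$. The closed ball of radius $\eta/2$ in $s_u(G)$ is complete and not
compact, so it contains a $\delta$-separated sequence for some $\delta>0$. Pass
to a subsequence converging in $G$ and take consecutive differences. After
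discarding finitely many, we have elements $z\in s_u(G)$ which tend to $0$ in
$G$ and satisfy $\delta\le p_u(z)\le\eta$.

Given $n_k$, we can therefore choose $z_k\in s_u(G)$ such that the real number
$m_k=1/p_u(z_k)$ satisfies $m_k\ge2^k$, $m_k|z_k|\le2^{-k}$ and
\begin{equation}\label{off}
 m_k\|u_n(z_k)\|\le2^{-k}
\end{equation}
for $n\le n_k$. Choose $n_{k+1}>n_k$ so that (\ref{off}) also holds for
$n\ge n_{k+1}$. Put $a_n=m_k\rho(u_n(z_k))$ for $n_k\le n<n_{k+1}$. The supremum
$p_u(z_k)$ is attained at some $q_k$ strictly between $n_k$ and $n_{k+1}$.
Changing the sign of $z_k$ if necessary, we get $a_{q_k}=1$. Define
\[
 \Sigma(t)=\sum_k\lfloor t_km_k\rfloor z_k.
\]
The series converges in $G$, and part 1 follows from $m_k|z_k|\le2^{-k}$. For
$t\in[-B,B]^\N$ and $k=k(n)$ we have
\[
 \|u_n(\Sigma(t))-a_nt_k\|\le2^{-k}+(B+1)\sum_{j\ne k}m_j\|u_n(z_j)\|.
\]
The $j$-th summand is at most $2^{-j}$ and tends to $0$ as $n\to\infty$. This
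gives part 2.

For part 3, Lemma \ref{elem} provides $\delta>0$ such that $\|v_i(z)\|\le1/4$
whenever $z\in s_u(G)$ and $N_u(z)\le2\delta$. By (\ref{off}) this applies to all
finite sums $z=\sum c_kz_k$ with $|c_k|\le\delta m_k$. Hence, by the same lemma,
$\sum_k\lfloor\delta m_k\rfloor\|v_i(z_k)\|\le1/4$. As
$\lfloor\delta m_k\rfloor\ge\delta m_k/2$ for all but finitely many $k$, the
sequences $b_i=(m_k\rho(v_i(z_k)))_k$ are bounded in $\ell^1$. They tend to $0$
in each coordinate, and
\[
 \|v_i(\Sigma(t))-b_i\cdot t\|\le\sum_k2^{-k}|b_{i,k}|\to0.\qquad\Box
\]

\section{Winding numbers and the remaining subgroups}\label{Swind}

If $G$ has finite exponent $e$, then in the proof of Theorem \ref{main} all
$u_n$ vanish on the closed ball of radius $1/(2e)$ in $P$, and this ball is
compact. So (i) describes all convergence pairs; compare \cite{DG} for $f=0$.
Every other group behaves differently.

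\begin{theorem}\label{wind}
Let $G$ have infinite exponent.
\begin{enumerate}
\item There are a characterized subgroup $H\le G$ and a Borel homomorphism
$f:H\to\{0,1/2\}\le\T$ which is not the pointwise limit on $H$ of any sequence
in $\Gd$.
\item There is a countable $D\le G$ such that the set
\[
 \left\{u\in\Gd^\N:\begin{array}{l}D\subseteq s_u(G),
 \text{ and the $N_u$-closure of $D$}\\
 \text{in $s_u(G)$ is a set of convergence}\end{array}\right\}
\]
is not analytic, and hence not Borel. The same holds with ``characterized'' in
place of ``a set of convergence''.
\item Some set of convergence in $G$ is not characterized.
\end{enumerate}
\end{theorem}

{\bf Remark.} The closure in part 2 is the completion of a fixed countable group
in an explicitly given metric. It is locally compact exactly when some ball in
$D$ is totally bounded, which is a Borel condition on $u$. Part 2 excludes any
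criterion of this kind for general sets of convergence.

\medskip
The first lemma transfers the problem to $\T^\N$. Its second part is an analogue
of the theorem of Elia\v{s} \cite{El} on inclusions between characterized
subgroups of $\T$.

\begin{lemma}\label{transfer}
If $G$ has infinite exponent, there are a continuous homomorphism
$\pi=(\pi_j):G\to\T^\N$ and a map $\sigma:\T^\N\to G$ with the following
properties, where $P=\pi^{-1}(c_0)$.
\begin{enumerate}
\item $\pi\sigma(\theta)-\theta\in c_0$ for all $\theta$. If $\theta^J$ vanishes
at $1,\ldots,J$, then $\sigma(\theta^J)\to0$ in $G$ and
$\pi\sigma(\theta^J)-\theta^J\to0$ in $c_0$ as $J\to\infty$.
\item If $v_i\in\Gd$ tend to $0$ on $P$, there are finitely supported integer
sequences $c_i$, $i\in\N$, bounded in $\ell^1$ and with supports eventually
missing each finite set, such that $v_i(\alpha)-c_i\cdot\pi(\alpha)\to0$ for all
$\alpha\in G$.
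\end{enumerate}
\end{lemma}

We shall use slowly varying $\T$-valued functions on a graph and their winding
numbers at infinity. Similar functions appear in the study of Higson
compactifications, cf.\ \cite{Kee}.

Let $S$ be a tree on $\{0,1\}$, that is, a set of finite binary words closed
under initial segments. Call an infinite branch of $S$ \emph{good} if it has
infinitely many ones. For every binary word $s$, whether in $S$ or not, put
$\ell_s=2^{1+r}$, where $r$ is the number of ones in $s$. Consider the square
grid
\[
 R_s=\{(s,a,b):a,b\in\ell_s^{-1}\Z\cap[0,1]\},
\]
in which horizontal and vertical neighbors are joined by edges. We call the
length $|s|$ its \emph{level}. The graph $X_S$ arises from these grids as
follows.
\begin{itemize}
\item For $i\in\{0,1\}$ join $(si,a,0)$ by a \emph{rung} to $(s,a',1)$, where
$a'$ is $(a+i)/2$ rounded down to a multiple of $1/\ell_s$.
\item Identify all points with $a\in\{0,1\}$, in all grids, to a single vertex
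$o$.
\item If $s\notin S$, join every vertex of $R_s$ to $o$.
\end{itemize}
Loops are discarded. The graph is connected and every vertex other than $o$ has
finite degree. We number these vertices by $\N$, independently of $S$, and view
$\theta\in\T^\N$ as a function on $X_S$ with $\theta(o)=0$. Its
\emph{increment} on an edge $xy$ is $\|\theta(x)-\theta(y)\|$.

Let $E_S$ be the group of all $\theta$ which have, for each $\ee>0$, only
finitely many increments larger than $\ee$. It contains $c_0$. Call $\theta$
\emph{removable} if for each $J$ it can be changed at finitely many vertices
into a function $\theta^J$ which vanishes at $1,\ldots,J$ and has all increments
at most $1/J$. Removable functions belong to $E_S$.

Enumerate the edges that occur in some $X_S$. Let the term of the sequence $u^S$
belonging to $xy$ be $\pi_x-\pi_y$ if $xy$ is an edge of $X_S$, and $0$
otherwise; here $\pi_o=0$. Then $u^S$ depends continuously on $S$ and
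characterizes $H_S=\pi^{-1}(E_S)$. The Polish group $P$ is continuously included
in the Polish group $H_S$. Let $Q_S$ be its closure there.

\begin{lemma}\label{number}
There is a Borel homomorphism $W:E_S\to\Z$ such that:
\begin{enumerate}
\item $W$ vanishes on $c_0$ and at every $\theta$ whose increments are all less
than $1/8$.
\item If $S$ has a good branch, then $W$ takes the value $1$.
\item If $S$ has no good branch, every $\theta\in E_S$ is removable. If $S$
consists of the words without zeros, every $\theta\in\ker W$ is removable.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{blind}
\begin{enumerate}
\item If $\theta$ is removable and $\pi(\alpha)-\theta\in c_0$, then
$\alpha\in Q_S$.
\item A sequence in $\Gd$ which tends to $0$ on $Q_S$ tends to $0$ on $H_S$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof of Theorem \ref{wind}:}
By Lemma \ref{number} the kernel of $W\circ\pi$ is an open subgroup of $H_S$
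containing $P$. It therefore contains $Q_S$. If $S$ has a good branch, take
$\theta$ with $W(\theta)=1$. Then $W(\pi\sigma(\theta))=1$, so $Q_S\ne H_S$. If
$S$ has no good branch, then $Q_S=H_S$ by Lemmas \ref{number} and \ref{blind}.

1. Let $S$ have a good branch, and put $H=H_S$ and $f=\frac12W\circ\pi\bmod1$. A
sequence converging to $f$ on $H$ would tend to $0$ on $Q_S$, hence on $H$ by
Lemma \ref{blind}. But $f\ne0$.

2. Let $D$ be a countable dense subgroup of the Polish group $P$. Its closure in
$H_S$ is $Q_S$. Applying Lemma \ref{blind} to differences
$\chi_{r_i}-\chi_{r'_i}$, we see that a sequence which converges on $Q_S$
converges on $H_S$. So $Q_S$ is characterized if $S$ has no good branch, and is
not a set of convergence otherwise. The preimage of either set in question under
$S\mapsto u^S$ is thus the set of trees without a good branch, which is not
analytic.

3. Let $C\supseteq P$ be the set of convergence of $(\pi_j)$. Suppose that
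$v_i\to0$ on $C$, and take $c_i$ from Lemma \ref{transfer}. Evaluation at
$\sigma(\sqrt2,\sqrt2,\ldots)\in C$ shows that $\sum_jc_{i,j}=0$ for large $i$.
Each $j$ lies in the support of only finitely many $c_i$. So we can split $\N$
into consecutive finite intervals such that each support lies in the union of
two adjacent ones. Let $\theta$ equal $\log k$ on the $k$-th interval. Then
$c_i\cdot\theta\to0$, so $v_i(\sigma(\theta))\to0$, although
$\sigma(\theta)\notin C$. $\Box$

\medskip
A topological abelian group is \emph{reflexive} if the canonical map into its
second dual, formed with the compact-open topologies, is a topological
isomorphism.

\begin{theorem}\label{refl}
The group $\T^\N$ has a characterized subgroup which is not reflexive in its
Polish group topology.
\end{theorem}

\noindent{\it Proof:} A continuous character of $c_0$ is given on the $j$-th
coordinate by an integer $h_j$. If it is bounded by $1/4$ on the ball of radius
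$\delta$, connectedness gives $\delta\sum_j|h_j|\le1/4$. So all continuous
characters of $c_0$ come from $G=\T^\N$. Together with Lemma \ref{elem}, the
estimate also shows that we may take $\pi=\sigma=\mathrm{id}$ in Lemma
\ref{transfer}.

Let $S$ consist of the words without zeros. By Lemmas \ref{number} and
\ref{blind}, $Q=Q_S$ equals $\ker W$, a proper open subgroup of $H_S$. Since
$c_0$ is dense in $Q$, the dual $\widehat Q$ equals $\Gd$ as a set. The dual of
a metrizable abelian group is a $k$-space \cite{Ch}, and countable compact
Hausdorff spaces are metrizable. Hence sequentially continuous maps on
$\widehat Q$ are continuous. By Lemma \ref{blind}, evaluation at a point of
$H_S\setminus Q$ is therefore a continuous character of $\widehat Q$. It is not
the evaluation at a point of $Q$, so $Q$ is not reflexive. Open subgroups of
reflexive groups are reflexive \cite[Theorem 2.3]{BCM}, so $H_S$ is not
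reflexive either. $\Box$

\paragraph{Proofs of Lemmas \ref{transfer} to \ref{blind}.}\mbox{}

\medskip\noindent{\it Proof of Lemma \ref{transfer}:}
Gabriyelyan proved that every compact abelian group of infinite exponent has a
characterized subgroup $s_u(G)$ which is not $F_\sigma$; see
\cite[Section 2.1]{DI}. Its Polish topology cannot be locally compact. Apply
Lemma \ref{hump}, and put $\pi_k=u_{q_k}$ and $\sigma(\theta)=\Sigma(t)$, where
$t\in[0,1)^\N$ represents $\theta$. Then
$\pi_k(\sigma(\theta))-\theta_k\to0$ uniformly in $\theta$, and
$|\sigma(\theta^J)|\le2^{-J}$. These two facts give part 1.

Let $v_i\to0$ on $P\supseteq s_u(G)$, and take $b_i$ from Lemma \ref{hump}. For
$t\in\{0,\pm1\}^\N$ we have $\Sigma(t)\in P$, so $\|b_i\cdot t\|\to0$. Let
$0<\ee\le1/4$. By Baire's theorem there are $i_0$ and a cylinder in
$\{0,\pm1\}^\N$, determined by the first $J$ coordinates, on which
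$\|b_i\cdot t\|\le\ee/2$ for all $i\ge i_0$. Subtracting the point of the
cylinder that vanishes beyond $J$, we get $\|\sum_{k>J}b_{i,k}t_k\|\le\ee$ for
all $t\in\{0,\pm1\}^\N$ and $i\ge i_0$. Lemma \ref{elem} gives
$\sum_{k>J}\|b_{i,k}\|\le\ee$.

As $b_{i,k}\to0$ for each $k$, it follows that $\sum_k\|b_{i,k}\|\to0$. Let
$c_{i,k}$ be an integer nearest to $b_{i,k}$. Then $b_i-c_i\to0$ in $\ell^1$, and
the $c_i$ have the required size and supports. Finally let $\alpha\in G$ and let
$t\in[0,1)^\N$ represent $\pi(\alpha)$. Then $\alpha-\Sigma(t)\in P$, so
$v_i(\alpha)=b_i\cdot t+o(1)=c_i\cdot\pi(\alpha)+o(1)$. $\Box$

\medskip\noindent{\it Proof of Lemma \ref{number}:}
Let $\theta\in E_S$. Choose $n_0$ so that the increments are less than $1/8$ on
all edges having an endpoint other than $o$ at a level $\ge n_0$. For a walk
$x_0,x_1,\ldots$ along such edges consider the sum
$\sum_r\rho(\theta(x_{r+1})-\theta(x_r))$. For a closed walk it is an integer,
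and this integer is $0$ if the walk has length at most $4$.

Let $|s|\ge n_0$. Each row of $R_s$, traversed from $a=0$ to $a=1$, is a closed
walk at $o$. Its sum $w_s$ does not depend on the row, because each cell has sum
$0$. Consecutive rungs also bound closed walks of length at most $4$. Adding
these, and noting that the two rungs from $o$ to $(s,1/2,1)$ cancel, we obtain
\begin{equation}\label{split}
 w_s=w_{s0}+w_{s1}.
\end{equation}
Thus $W(\theta)=\sum_{|s|=n}w_s$ is independent of $n\ge n_0$. It is additive in
$\theta$, and it is Borel as a limit of Borel functions.

1. If $\|\theta(x)\|<1/8$ throughout $R_s$, the row sums telescope and $w_s=0$.
This applies to all long $s$ if $\theta\in c_0$. Note that for any
$\theta\in E_S$ it applies to all $s\notin S$ with $|s|\ge n_0$. If all
increments are less than $1/8$, we can take $n_0=0$. A row at level $0$ has
length $2$, so $W(\theta)=0$.

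2. Put $g_i(a)=\min(1,\max(0,2a-i))$. Fix a good branch, and for consecutive
words $s,si$ on it let
\[
 \theta(s,a,b)=(1-b)a+b\,g_i(a)\bmod1.
\]
Let $\theta=0$ on all other grids. For such $s$, the increments within $R_s$ and
on the rungs between $R_s$ and $R_{si}$ are at most $2/\ell_s$. All other
increments vanish. Since $\ell_s\to\infty$ along the branch, $\theta\in E_S$.
The bottom rows show that $W(\theta)=1$.

3. Suppose that $w_s\ne0$ for some $s$ with $|s|\ge n_0$. By (\ref{split}) we
can extend $s$ letter by letter, keeping $w_s\ne0$. All these words lie in $S$.
As the increments tend to $0$ while $|w_s|\ge1$, the row lengths $\ell_s$ tend
to infinity. So $S$ has a good branch. If $S$ consists of the words without
zeros, there is just one word of $S$ at each level, so moreover
$W(\theta)=w_s\ne0$. Under either hypothesis of part 3 we therefore have $w_s=0$
whenever $|s|\ge n_0$.

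Given $J$, choose $n\ge n_0$ such that the vertices $1,\ldots,J$ lie at levels
below $n$, and all increments at levels $\ge n$ are at most $\ee=1/(10J)$. For
$|s|=n$ let $\phi(s,a,b)\in\R$ be the sum along row $b$ from $0$ to $a$. Then
$\phi$ represents $\theta$ on $R_s$, vanishes for $a\in\{0,1\}$, and changes by
at most $\ee$ along each edge of the grid. Also $|\phi|\le\ee\ell_s$, and even
$|\phi|\le\ee$ if $s\notin S$. Let $\theta^J$ equal $0$ at levels below $n$,
$b\,\phi(s,a,b)$ at level $n$, and $\theta$ at higher levels. All its increments
are at most $2\ee$. $\Box$

\medskip\noindent{\it Proof of Lemma \ref{blind}:}
1. We have $\alpha-\sigma(\theta^J)\in P$, and
$N_{u^S}(\sigma(\theta^J))\to0$ by part 1 of Lemma \ref{transfer}.

2. Let $v_i\to0$ on $Q_S$ and take $c_i$ from Lemma \ref{transfer}. Fix
$\theta\in E_S$. It suffices to show that every subsequence has a further
subsequence along which $c_i\cdot\theta\to0$. We may thus assume that the
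support of $c_i$ is $F_i=\{x_{i,1},\ldots,x_{i,r}\}$ with $r$ fixed. Put
$x_{i,0}=o$ and let $d$ be the graph distance. We may also assume that each
sequence $d(x_{i,a},x_{i,b})$ is bounded or tends to infinity. Write $a\sim b$
in the first case.

If $a\sim b$, then $\theta(x_{i,a})-\theta(x_{i,b})\to0$. Indeed, a shortest
path between the two points has bounded length and meets $o$ at most once. So
each of its other vertices is joined to $F_i$ by a path of bounded length in the
locally finite graph $X_S\setminus\{o\}$. Like $F_i$, these vertices eventually
miss each finite set, and the increments along the path tend to $0$.

If all indices are equivalent to $0$, we are done. Otherwise let $3T_i$ be the
least of the distances $d(x_{i,a},x_{i,b})$ with $a\not\sim b$, so that
$T_i\to\infty$. Put
\[
 \phi_i(x)=\sum_a\rho(\theta(x_{i,a}))
   \max\big(0,\,1-d(x,x_{i,a})/T_i\big),
\]
where $a$ runs through representatives of the classes not containing $0$. The
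support of $\phi_i$ has distance at least $2T_i$ from $o$ and is finite. The
increments of $\phi_i$ are at most $r/T_i$, and
$\max_{x\in F_i}\|\phi_i(x)-\theta(x)\|\to0$.

Pass to a subsequence for which $\sum_i1/T_i<\infty$ and the sets
$F_i\cup\mathrm{supp}\,\phi_i$ are pairwise disjoint. Then
$\theta'=\sum_i\phi_i\bmod1$ is removable, as one sees by dropping finitely many
summands. By part 1, $\sigma(\theta')\in Q_S$. Hence
\[
 c_i\cdot\theta=c_i\cdot\theta'+o(1)=v_i(\sigma(\theta'))+o(1)\to0.\qquad\Box
\]

\end{document}
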